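\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Po}{\mathcal{P}}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\title{Widths of Sobolev classes on an arbitrary domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Throughout, $d,r\in\N$, $1<p<\infty$, and all functions are real. For a bounded domain $\Omega\subset\R^d$ the Sobolev class is
$$
W^r_p(\Omega)=\{f:\ \|\nabla^rf\|_{L_p(\Omega)}\le1\}.
$$
Its linear span $\W(\Omega)$ is a Banach space with the norm $\|\nabla^rf\|_{L_p(\Omega)}+\|f\|_{L_p(B)}$, where $B\Subset\Omega$ is a ball. Different balls give equivalent norms. The usual Sobolev space, normed by $\sum_{k=0}^r\|\nabla^kf\|_{L_p(\Omega)}$, is denoted by $W^{r,p}(\Omega)$. We call $q$ \emph{admissible} if
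$$
1\le q<\infty,\qquad \frac rd+\frac1q-\frac1p\ge0 .
$$
These are the finite exponents in the embedding theorem for a cube, the limiting one included. We write $I_q(\Omega)$ for the embedding of $\W(\Omega)$ into $L_q(\Omega)$, when it exists, and $I_q^0=I_q((0,1)^d)$.

The Kolmogorov and linear widths of a set $M$ in a normed space $Y$ are
$$
d_n(M,Y)=\inf_{\dim L\le n}\sup_{x\in M}{\rm dist}(x,L),\qquad
\lambda_n(M,Y)=\inf_{{\rm rk}\,A\le n}\sup_{x\in M}\|x-Ax\|,
$$
where $L$ is a subspace of $Y$ and $A$ is a bounded operator in $Y$. For an operator $S$, let $d_n(S)$ be the Kolmogorov width of the image of the unit ball, and let $\mathcal A_n(S)$ be the distance from $S$ to the operators of rank at most $n$.

The orders of the widths on a cube were found in the work of Birman and Solomyak \cite{bs}, Kashin \cite{kashin} and many others; the history is given in \cite{v1}. In that paper Vasil'eva carried these orders over to John domains. Without weights her result is the following.

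\begin{trma}\label{john}
Let $\Omega$ be a John domain, $1\le q<\infty$ and $\frac rd+\frac1q-\frac1p>0$. Except at the borderline values of $r/d$ listed in \cite{v1}, the Kolmogorov and linear widths of $W^r_p(\Omega)$ in $L_q(\Omega)$ have the same orders as on a cube. For $q\le p$ both are of order $n^{-r/d}$.
\end{trma}

Other classes of irregular domains were treated by Evans and Harris \cite{eh}, by Besov \cite{besov} and, recently, by Vasil'eva \cite{v2}. Each of these results rests on a geometric hypothesis. This leaves two questions. What can the widths be when there is no such hypothesis? Does a domain with the same embedding theorem as a cube have the same widths as a cube? For $r=1$, $p=2$, $d\ge3$ there is a classical positive result: the embedding into $L_{2d/(d-2)}(\Omega)$ bounds the Neumann heat kernel \cite[\S2.4]{davies}, and this gives $d_n(W^1_2(\Omega),L_2(\Omega))\lesssim n^{-1/d}$.

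We answer both questions for $r\ge2$, $d\ge3$. For bounded operators write $S\prec T$ if $S=ATB$ with bounded $A$, $B$, and $S\sim T$ if $S\prec T\prec S$. If $S\sim T$, then $d_n(S)\asymp d_n(T)$. The same holds for the approximation, Gelfand, Bernstein and entropy numbers. Let $l_q(v)$ be the sequence space with the norm $(\sum v_i|y_i|^q)^{1/q}$.

\begin{Def}
A \emph{model} $(X,T,v)$ consists of a Banach space $X$ isomorphic to a closed subspace of $l_p$, a map $Tx=(t_i(x))_{i\in\N}$ with $t_i\in X^*$, and numbers $v_i>0$ with $\sum v_i<\infty$. If $T(X)\subset l_q(v)$, the resulting bounded operator is denoted by $T_q$. A domain $\Omega$ \emph{has this model} if, for every admissible $q$, the inclusions $\W(\Omega)\subset L_q(\Omega)$ and $T(X)\subset l_q(v)$ are equivalent and, when they hold,
$$
I_q(\Omega)\sim T_q\oplus I^0_q .
$$
\end{Def}

The main result describes all Sobolev embeddings of order $r\ge2$, up to the relation $\sim$, for all admissible $q$ at once.

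\begin{Trm}\label{main}
Every bounded domain has a model. Conversely, if $d\ge3$ and $r\ge2$, then every model is a model of some bounded domain in $\R^d$.
\end{Trm}

In particular, the embedding theorem gives no rate of decay for the widths.

\begin{Cor}\label{slow}
Let $d\ge3$, $r\ge2$ and $\varepsilon_n\to0$. There is a bounded domain $\Omega\subset\R^d$ with the following properties for every admissible $q$. The embedding $I_q(\Omega)$ is bounded, it is compact if $\frac rd+\frac1q-\frac1p>0$, and
$$
d_n(W^r_p(\Omega),L_q(\Omega))\ge\varepsilon_n\quad\text{for all large }n .
$$
\end{Cor}

For $p=2$ this means that the eigenvalues of the form $\int_\Omega|\nabla^rf|^2$, without boundary conditions, may grow arbitrarily slowly although the Sobolev inequality holds with the classical exponent. The heat kernel bound quoted above shows that the condition $r\ge2$ cannot be dropped.

Linear methods may also fail to be optimal in order when $p=q$, which never happens on a John domain.

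\begin{Cor}\label{lin}
Let $d\ge3$, $r\ge2$, $p>2$ and $0<\alpha<\min\{\frac1p,\frac{2r}{pd}\}$. There is a bounded domain $\Omega\subset\R^d$ such that
$$
\lambda_n(W^r_p(\Omega),L_p(\Omega))\asymp n^{-\alpha},\qquad
d_n(W^r_p(\Omega),L_p(\Omega))\asymp n^{-p\alpha/2}.
$$
\end{Cor}

The second theorem concerns approximation in the Sobolev norm itself and includes the case $r=1$. Recall that $Y$ has the approximation property if $\lambda_n(M,Y)\to0$ for every compact $M\subset Y$.

\begin{Trm}\label{ap}
Let $d\ge3$, $r\ge1$, and let $X$ be a closed subspace of $l_p$. There is a bounded domain $\Omega\subset\R^d$ such that $X$ is isomorphic to a complemented subspace of $W^{r,p}(\Omega)$. In particular, for $p\ne2$ there is a bounded domain for which $W^{r,p}(\Omega)$ fails the approximation property and therefore has no Schauder basis.
\end{Trm}

On regular domains Sobolev spaces have bases; see \cite{fjn} and the survey \cite{pw}. Roginskaya and Wojciechowski \cite{rw} proved the bounded approximation property for $W^{1,1}$ on every simply connected planar domain. We know of no earlier negative result for $p<\infty$. The cases $d=2$ and $p\in\{1,\infty\}$ are not covered by our constructions.

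Several ideas below have predecessors. Rooms and passages were used to prescribe parts of the Neumann spectrum in \cite{cdv,hss}. Our joints are thick Neumann sieves \cite{dv}. Camar-Eddine and Seppecher \cite{cs} showed that microscopic mechanisms can produce very general limit energies in linear elasticity, and Lemma \ref{mech} is in the same spirit. Lemma \ref{graph} adapts the lifting argument of Godefroy and Kalton \cite{gk} for Lipschitz-free spaces.

\section{Notations}

We denote by $\Po$ the space of polynomials of degree at most $r-1$, and by $|U|$ the Lebesgue measure of $U$. Cubes have edges parallel to the axes. We write $x=(x',x_d)$ and call $x_d$ the \emph{height}.

An open set $U$ is a \emph{block of size} $s$ if it is a union of at most $C$ open convex sets of diameter at most $Cs$, each containing a ball of radius $s/C$, and any two of these sets are joined by a chain of them in which consecutive intersections contain such a ball. In a family of blocks the constant $C$ is always common to all members. Put
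$$
\|u\|_U=\sum_{k=0}^rs^{k-r}\|\nabla^ku\|_{L_p(U)} .
$$
Let $P_Uf\in\Po$ be the $L_2$-projection of $f$ onto $\Po$, taken over a fixed ball of radius $s/C$ in $U$. We use the following standard facts; see \cite[Ch.~1]{mazya} and \cite[Ch.~VI]{stein}.

\begin{trma}\label{std}
On a block, $\|f-P_Uf\|_U\lesssim\|\nabla^rf\|_{L_p(U)}$. A convex block of size $1$ has a linear extension operator which is bounded from $W^{k,p}(U)$ to $W^{k,p}(\R^d)$ for $k\le r$, and whose values are supported in a cube of side $\lesssim1$. The constants depend only on $d,r,p,C$.
\end{trma}

Given a ball and $g\in\W((0,1)^d)$, we denote by $\tilde g$ the extension of $g$, rescaled so that its support lies in that ball. The function $g$ is recovered from $\tilde g$ by an operator bounded in $L_q$.

A \emph{grid} in a bounded open set $G$ is a partition of $G$ into non-overlapping closed dyadic cubes, called \emph{cells}, which is locally finite in $G$ and in which the sides of touching cells differ by a factor of at most $2$. The side of a cell $\Delta$ is $s_\Delta$. Two cells are \emph{adjacent} if their intersection has dimension $d-1$.

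If $\delta>0$ is locally bounded away from zero in $G$, there is a grid with $s_\Delta\le\inf_\Delta\delta$. Indeed, put $\delta=0$ outside $G$ and $\delta_*(x)=\inf_y(\delta(y)+|x-y|)$, and take the maximal dyadic cubes with $2\,{\rm diam}\,\Delta\le\min_\Delta\delta_*$.

Let $\varphi_\Delta\ge0$ be the rescaled copy of a fixed smooth function, equal to $1$ on $\Delta$ and supported in $\frac{11}{10}\Delta$. Let $K$ be either $G$ or a cube composed of cells. The \emph{gluing} of polynomials $P_\Delta\in\Po$, $\Delta\subset K$, is the function $F=\sum\varphi_\Delta P_\Delta/\sum\varphi_\Delta$ on $K$. It equals $P_\Delta$ on $\frac12\Delta$. By the Leibniz formula,
\begin{equation}\label{glue}
s_\Delta^k\max_\Delta|\nabla^k(F-P_\Delta)|\lesssim\sum\max_{\Delta'}|P_{\Delta'}-P_{\Delta''}|,\qquad 0\le k\le r,
\end{equation}
where the sum is over adjacent cells $\Delta',\Delta''\subset K$ that meet $\Delta$.

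Cubes of finite total volume $V$ can be translated so that they lie without overlapping in a cube of volume $\lesssim V$. To see this, round the sides up to powers of $2$ and place the cubes dyadically in decreasing order.

For a fixed admissible $q$, an operator $S$ is called \emph{regular} if $S\prec I^0_q$.

\section{Auxiliary assertions}

\begin{Lem}\label{reg}
Let $q$ be admissible and $\sum s_i^d<\infty$.
\begin{enumerate}
\item If $U_i$ are blocks of sizes $s_i$, then the identity map on sequences of functions $(u_i)$, from the norm $(\sum\|u_i\|_{U_i}^p)^{1/p}$ to the norm $(\sum\|u_i\|^q_{L_q(U_i)})^{1/q}$, is regular.
\item The identity map on numerical sequences, from the norm $(\sum s_i^{d-rp}|a_i|^p)^{1/p}$ to the norm $(\sum s_i^d|a_i|^q)^{1/q}$, is regular.
\item Finite sums and finite direct sums of regular operators are regular.
\end{enumerate}
\end{Lem}

\begin{proof}
In assertion 1 we may pass to the convex pieces of the blocks. Extend each $u_i$ to a function supported in a cube of side $\lesssim s_i$, and translate these cubes into one cube $Q$ so that they do not overlap. The sum of the translated functions lies in $\W(Q)$ and has norm $\lesssim(\sum\|u_i\|_{U_i}^p)^{1/p}$. The $u_i$ are recovered by restriction, which is bounded in $L_q$. Assertion 2 is the case of constant functions on cubes. The case of two unit cubes gives $I_q^0\oplus I_q^0\prec I_q^0$, and assertion 3 follows.
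\end{proof}

{\bf Joints.} We shall connect two boxes in a way that transmits the values of a polynomial on a hyperplane, but almost none of its transversal derivatives. Let $r\ge2$, $K=(-1,1)^d$, $|c|\le\frac14$, and let $\ell>0$ be small. Put $\tau=(r-\frac12)p$ and
$$
K^+=K\cap\{x_d>c\},\qquad K^-=K\cap\{x_d<c-\ell\}.
$$
If $\tau<d$, let $w=\ell$ and $m=\lceil\ell^{(\tau-d)/(d-1)}\rceil$. If $\tau\ge d$, let $w=\ell^{(\tau-1)/(d-1)}$ and $m=r$. For small $\ell$ we have $m\ge r$ and $w\le\min\{\ell,1/m\}$.

Divide $(-1,1)^{d-1}$ into $M=m^{d-1}$ equal cubes, and let $\omega$ be the union of the concentric open cubes of side $w$. The components of $N=\omega\times[c-\ell,c]$ are called \emph{necks}. In both cases
\begin{equation}\label{vol}
|N|=Mw^{d-1}\ell\asymp\ell^\tau,\qquad M\rho^d\ge\rho^\tau\quad(\ell\le\rho\le1).
\end{equation}
The open set $K^-\cup N\cup K^+$ is a \emph{joint at height} $c$, cut in the box $K$. We use the same terms for its translates and dilates.

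\begin{Lem}\label{joint}
The following estimates hold with constants depending only on $d,r,p$.
\begin{enumerate}
\item If $\nabla^rf\in L_p$ on the joint and $P^\pm\in\Po$, then
$$
\max_{x'\in[-1,1]^{d-1}}|(P^+-P^-)(x',c)|\lesssim\|f-P^+\|_{K^+}+\|f-P^-\|_{K^-}+\|\nabla^rf\|_{L_p(N)} .
$$
\item Let $g^\pm$ be polynomials in $x_d$ of degree at most $r$ with $g^+(c)=g^-(c)$. There is a smooth function $g$ on the joint, depending linearly on $(g^+,g^-)$, such that $g=g^\pm$ on $K^\pm$ and
$\|\nabla^rg\|_{L_p(N)}\lesssim\ell^{1/2}\sup_K(|g^+|+|g^-|)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mu$ be the normalized Lebesgue measure on $\omega$, placed on the lower face of $K^+$ or on the upper face of $K^-$. We first show that
\begin{equation}\label{trace}
\ell^{r-k}\int|u|\,d\mu\lesssim\|u\|_{W^{k,p}(K^\pm)},\qquad1\le k\le r .
\end{equation}
By Theorem \ref{std} and density we may take $u$ smooth and supported in a fixed cube. Then $|u(x)|\lesssim\int|x-y|^{k-d}|\nabla^ku(y)|\,dy$. The largest measure $\mu_\rho$ of a ball of radius $\rho$ satisfies
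$$
\mu_\rho\lesssim\rho^{d-1}+M^{-1}\min\{1,\rho/w\}^{d-1}.
$$
Also $\int\mu(B_\rho(y))^{p'}dy\lesssim\rho^d\mu_\rho^{p'-1}$. Splitting the kernel dyadically and applying H\"older's inequality, we get
$$
\int|u|\,d\mu\lesssim\|\nabla^ku\|_p\sum_{\rho=2^{-i}\le1}\rho^{k-d/p}\mu_\rho^{1/p}.
$$
The term $\rho^{d-1}$ contributes $\sum\rho^{k-1/p}\lesssim1$ to this sum. By (\ref{vol}), the other term contributes at most a constant times
$$
\ell^{(1-\tau)/p}\sum_{\rho\le\ell}\rho^{k-1/p}+\sum_{\rho>\ell}\rho^{k-\tau/p}
\lesssim\ell^{k-r+1/2}+\ell^{k-r}\sum_{\rho\le1}\rho^{1/2}\lesssim\ell^{k-r}.
$$
This proves (\ref{trace}).

Let $H$ be the right-hand side in assertion 1, and let $u=f-P^-$. For almost every $x'\in\omega$, Taylor's formula gives
$$
|u(x',c)|\le\sum_{j<r}\ell^j|\partial_d^ju(x',c-\ell)|+\ell^{r-1}\int_{c-\ell}^c|\partial_d^rf(x',t)|\,dt .
$$
Integrate with respect to $\mu$. The sum gives $O(H)$ by (\ref{trace}) with $k=r-j$. The last term gives $O(\ell^r|N|^{-1/p}H)=O(H)$. Applying (\ref{trace}) also to $f-P^+$, we obtain
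$$
\int|(P^+-P^-)(x',c)|\,d\mu\lesssim H .
$$
The measure $\mu$ is a product of one-dimensional measures. Since $m\ge r$ and $w\le1/m$, each factor gives mass $\gtrsim1$ to each of $r$ sets lying at mutual distances $\gtrsim1$. Lagrange interpolation in each variable now proves assertion 1.

For assertion 2 put $g=g^-+\psi((x_d-c)/\ell)(g^+-g^-)$, where $\psi$ is smooth, $\psi=0$ on $(-\infty,-1]$ and $\psi=1$ on $[0,\infty)$. Since $g^+-g^-$ vanishes at $c$, on $N$ we have $|\nabla^rg|\lesssim\ell^{1-r}\sup_K(|g^+|+|g^-|)$. Finally, $\ell^{1-r}|N|^{1/p}\asymp\ell^{1/2}$.
\end{proof}

{\bf Local linear systems.} Fix a grid in an open cube $G$ and a number $C_0$. A \emph{local system} consists of unknowns $a_i$, $i\in\mathcal I$, and linear forms
$$
A_j(a)=\sum_{i\in\mathcal I_j}\alpha_{ji}a_i,\qquad 1\le{\rm card}\,\mathcal I_j\le3,\quad|\alpha_{ji}|\le1,
$$
subject to the following conditions. Each $i$ is assigned to a cell $\Delta_i$, of side $s_i$, and each cell receives at most $C_0$ indices. Each $i$ belongs to at most $C_0$ sets $\mathcal I_j$. The indices in $\mathcal I_j$ are assigned to one cell or to two adjacent cells. We assign $j$ to one of these cells and denote its side by $s_j$. Put
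$$
\|a\|_A=\Big(\sum_js_j^{d-rp}|A_j(a)|^p\Big)^{1/p},\qquad Y_q=l_q\big((s_i^d)_{i\in\mathcal I}\big).
$$

\begin{Lem}\label{mech}
Let $d\ge3$, $r\ge2$. For any local system and any numbers $\varepsilon_i>0$ there are a domain $\Omega\subset G$, a ball $B\Subset\Omega$, a linear map $\Pi:\W(\Omega)\to\R^{\mathcal I}$, and linear maps $E$, $E_0$ from $\R^{\mathcal I}$ to functions on $\Omega$, such that the following holds for every admissible $q$.
\begin{enumerate}
\item $\|\Pi f\|_A\lesssim\|f\|_{\W(\Omega)}$. The map $E_0:Y_q\to L_q(\Omega)$ is bounded, and $f\mapsto f-E_0\Pi f$ is a regular operator from $\W(\Omega)$ to $L_q(\Omega)$.
\item The function $Ea$ is smooth, vanishes on $B$, and satisfies
$$\|\nabla^rEa\|_{L_p(\Omega)}\lesssim\|a\|_A+\sum\varepsilon_i|a_i| .$$
There is a bounded operator $\Pi':L_q(\Omega)\to Y_q$ such that $\Pi'f=a$ whenever $f\in L_q(\Omega)$ coincides with $Ea$ outside $B$.
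\end{enumerate}
\end{Lem}

\begin{proof}
{\bf Step 1. The domain.} It consists of joints and of \emph{rooms} of three kinds: a room $G_\Delta$ for each cell, a room $R_i$ for each unknown, and a room $S_j$ for each form. The union of the rooms $G_\Delta$ is called the \emph{ground}. The joints are as follows.
\begin{itemize}
\item $R_i$ is connected with $G_{\Delta_i}$ by $r-1$ joints in $\Delta_i$, at heights $h_{i,1},\dots,h_{i,r-1}$.
\item For each $i\in\mathcal I_j$, the room $S_j$ is connected with $R_i$ by one joint in $\Delta_i$, whose box is centred at height $h_{i,1}$. This joint is called \emph{movable}; its height is chosen in Step 2.
\item $S_j$ is connected with the ground by $r+1-{\rm card}\,\mathcal I_j\ge0$ joints in the cell assigned to $j$.
\end{itemize}
A joint which is not movable is cut at the height of the centre of its box. Choose these heights successively, strictly inside the range of heights of the cell $\Delta$ concerned, from the multiples of $s_\Delta/L$. If $L$ is a large power of $2$, depending on $d,r,C_0$, we can make the heights in equal or touching cells distinct. They then differ by $\gtrsim s_\Delta$.

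In each cell place the boxes of its joints, with disjoint closures in the interior of the cell. On the common face of two adjacent cells place small disjoint open cubes, in positions taken from a fixed finite list. One is for the ground, and one is for each $S_j$ that has joints in both cells.

Each room now owns some halves of boxes and some of these cubes. Connect them, inside each cell, by a polygonal tree that meets the boxes only at their top and bottom faces. The trees can be chosen disjoint, since a finite union of segments does not separate a domain in $\R^d$ for $d\ge3$. Thicken the trees to disjoint finite unions of small open cubes. This defines the rooms. They are disjoint, except that $G_\Delta$ and $G_{\Delta'}$ share a cube when $\Delta$ and $\Delta'$ are adjacent.

Up to translation and dilation only finitely many configurations occur in a cell, and we make the choices once for each. Hence all rooms are blocks of the size of their cells, with a common constant. This constant does not depend on the parameters $c$, $\ell$ of the joints. The union $\Omega$ of the rooms and necks is a domain. Let $B$ be a ball whose closure lies in the ground.

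{\bf Step 2. The movable joints.} Put
$$
\pi_i(t)=s_i^{1-r}\prod_{k=1}^{r-1}(t-h_{i,k}).
$$
The room $S_j$ has $r+1$ joints, at heights $c_0,\dots,c_r$. Let $k(i)$ be the number of the one leading to $R_i$. Given $a$, let $g_j$ be the polynomial in $x_d$ of degree at most $r$ that equals $a_i\pi_i(c_{k(i)})$ at $c_{k(i)}$ for $i\in\mathcal I_j$, and vanishes at the other $c_k$. Its coefficient of $x_d^r$ is $s_j^{-r}\sum_{i\in\mathcal I_j}\beta_ia_i$, where
$$
\beta_i=\frac{s_j^r\,\pi_i(c_{k(i)})}{\prod_{l\ne k(i)}(c_{k(i)}-c_l)} .
$$
Consider the map $(c_{k(i)}/s_j)_{i\in\mathcal I_j}\mapsto(\beta_i)_{i\in\mathcal I_j}$. At the point $c_{k(i)}=h_{i,1}$ it vanishes. Its Jacobian there is diagonal and invertible, because $h_{i,1}$ is a simple root of $\pi_i$. Up to translation of the argument, only finitely many such maps occur.

By the inverse function theorem there is $\kappa>0$, independent of $j$, such that the movable joints can be cut within the permitted range of heights so that $\beta_i=\kappa\alpha_{ji}$. For small $\kappa$ the $c_k$ remain at distances $\gtrsim s_j$ from each other. Thus
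\begin{equation}\label{lead}
g_j^{(r)}=r!\,\kappa\,s_j^{-r}A_j(a).
\end{equation}

{\bf Step 3. Proof of assertion 2.} Define $Ea$ to be $0$ on the ground, $a_i\pi_i(x_d)$ on $R_i$, and $g_j(x_d)$ on $S_j$. The polynomials on the two sides of each joint agree at its height, so we can fill in the necks by Lemma \ref{joint}. By (\ref{lead}), the rooms contribute $O(\|a\|_A)$ to $\|\nabla^rEa\|_p$.

The necks of a joint of size $s$ contribute $O(s^{d/p-r}\ell^{1/2}\max|a_i|)$, where the maximum is over at most three indices. Each index occurs for boundedly many joints. Choose $\ell$ for each joint so small that $s^{d/p-r}\ell^{1/2}\le\varepsilon_i$ for the indices concerned. This proves the estimate. For $\Pi'$ we take
$$
(\Pi'f)_i=\int_{R_i}f\pi_i\Big/\int_{R_i}\pi_i^2 .
$$

Define $E_0a$ in the same way as $Ea$, except that on the necks it equals the polynomial of the lower half of the box. Clearly $E_0:Y_q\to L_q(\Omega)$ is bounded.

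{\bf Step 4. The map $\Pi$.} Let $f\in\W(\Omega)$. Put
$$
\eta_\Delta=s_\Delta^{r-d/p}\|\nabla^rf\|_{L_p(\Omega\cap\Delta^*)},
$$
where $\Delta^*$ is the union of the cells that can be reached from $\Delta$ in at most three steps between touching cells. Then
\begin{equation}\label{eta}
\sum_\Delta s_\Delta^{d-rp}\eta_\Delta^p\lesssim\|\nabla^rf\|_{L_p(\Omega)}^p .
\end{equation}
In this step, bounds for polynomials refer to points within distance $O(s_\Delta)$ of $\Delta$. Write $P_\Delta=P_{G_\Delta}f$. By Theorem \ref{std}, $P_\Delta-P_{\Delta'}=O(\eta_\Delta)$ for adjacent cells. By Lemma \ref{joint}, if rooms $U$ and $U'$ are connected by a joint at height $c$ in $\Delta$ or in an adjacent cell, then $P_Uf-P_{U'}f=O(\eta_\Delta)$ on the hyperplane $x_d=c$.

Let $\Delta=\Delta_i$. Define $a_i=(\Pi f)_i$ by requiring that $P_{R_i}f-P_\Delta-a_i\pi_i$ contain no term $x_d^{r-1}$. This polynomial has degree at most $r-2$ in $x_d$ and is $O(\eta_\Delta)$ on the $r-1$ separated hyperplanes $x_d=h_{i,k}$. Hence
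\begin{equation}\label{R}
P_{R_i}f-P_\Delta-a_i\pi_i=O(\eta_\Delta).
\end{equation}
Now let $\Delta$ be the cell assigned to $j$. The polynomial $P_{S_j}f-P_\Delta-g_j$ has degree at most $r$ in $x_d$. By the preceding estimates it is $O(\eta_\Delta)$ on the $r+1$ hyperplanes $x_d=c_k$. Hence
\begin{equation}\label{S}
P_{S_j}f-P_\Delta-g_j=O(\eta_\Delta).
\end{equation}
Differentiating $r$ times in $x_d$ and using (\ref{lead}), we get $|A_j(a)|\lesssim\eta_\Delta$. So $\|\Pi f\|_A\lesssim\|\nabla^rf\|_p$ by (\ref{eta}).

{\bf Step 5. The remainder.} Let $F$ be the gluing of the $P_\Delta$ on $G$. By (\ref{glue}) and (\ref{eta}), the map $f\mapsto F$ is bounded from $\W(\Omega)$ to $\W(G)$. Since $G$ is a cube, $f\mapsto F|_\Omega$ is regular.

Put $u=f-F-E_0\Pi f$. Theorem \ref{std} and (\ref{glue}), (\ref{lead})--(\ref{S}) give
$$
\sum_{\text{rooms }U}\|u\|_U^p+\sum_{\text{joints}}\|\nabla^ru\|^p_{L_p(N)}\lesssim\|\nabla^rf\|^p_p .
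$$
By Lemma \ref{reg}, the map from $f$ to the restriction of $u$ to the rooms is regular.

It remains to treat the necks. In each joint extend $u|_{K^-}$ to a function $u_1$ on the whole box $K$, with $\|u_1\|_K\lesssim\|u\|_{K^-}$. Lemma \ref{reg} applies to the family of all $u_1$. The function $u_2=u-u_1$ is a Sobolev function on the interior of $K^-\cup N$ and vanishes on $K^-$. Rescale so that $K=(-1,1)^d$. Integration along vertical lines gives, on each neck $N'$,
$$
\|\nabla^ku_2\|_{L_p(N')}\lesssim\ell^{r-k}\|\nabla^ru_2\|_{L_p(N')},\qquad0\le k\le r .
$$
If $\tau<d$, the necks of $\Omega$ are cubes of finite total volume, and Lemma \ref{reg} applies to them directly.

If $\tau\ge d$, each joint has $r^{d-1}$ necks. Stretch each of them affinely onto a unit cube. The stretched function has $W^{r,p}$-norm
$$
\lesssim\ell^r|N'|^{-1/p}\|\nabla^ru_2\|_{L_p(N')}\lesssim\|\nabla^ru_2\|_{L_p(N')},
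$$
and undoing the stretching does not increase the $L_q$-norm. After scaling back, Lemma \ref{reg} applies to these cubes, which have the sizes of the boxes. This proves assertion 1.
\end{proof}

A linear form in countably many unknowns is called \emph{finite} if it involves only finitely many of them.

\begin{Lem}\label{forms}
Let $X\subset l_p$ be a closed subspace, and let $(t_i)$ be a finite, infinite or empty sequence in $X^*$. There are finite forms $b_1,b_2,\dots$ in the unknowns $\xi=((x_j),(y_i))$ such that $\sum|b_k(\xi)|^p<\infty$ if and only if $x\in X$ and $y_i=t_i(x)$ for all $i$. In this case $\sum|b_k(\xi)|^p\asymp\|x\|^p$.
\end{Lem}

\begin{proof}
Extend the $t_i$ to elements of $l_{p'}$, and let $(c_l)$ be a dense sequence in $X^\perp\subset l_{p'}$. Choose finitely supported $c_{l,m}$ and $t_{i,m}$, $m\in\N$, with $\|c_{l,m}-c_l\|\le2^{-l-m}$ and $\|t_{i,m}-t_i\|\le2^{-i-m}$. Take the forms
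$$
x_j,\qquad c_{l,m}(x),\qquad y_i-t_{i,m}(x).
$$
If the sum is finite, then $x\in l_p$, and letting $m\to\infty$ gives $c_l(x)=0$ and $y_i=t_i(x)$. Conversely, under these conditions the forms of the last two kinds are bounded by $2^{-l-m}\|x\|$ and $2^{-i-m}\|x\|$.
\end{proof}

For $r=1$ a room carries only a constant, and the construction of Lemma \ref{mech} is not available. The next lemma replaces exact linear relations by relations that hold on average.

\begin{Lem}\label{graph}
Let $X\ne\{0\}$ be a closed subspace of $l_p$. There are a bounded countable set $V\subset X^*$, pairs $(y_k,z_k)$ of distinct points of $V$, called edges, and weights $w_k>0$ with the following properties. For $u:V\to\R$ put
$$
\|u\|_\Gamma=\Big(\sum_kw_k^p|u(y_k)-u(z_k)|^p\Big)^{1/p},
$$
and for $x\in X$ put $\hat x(y)=y(x)$. Then $\|\hat x\|_\Gamma\lesssim\|x\|$. There is a linear map $P:\{u:\|u\|_\Gamma<\infty\}\to X$ such that $\|Pu\|\lesssim\|u\|_\Gamma$ and $P\hat x=x$.
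\end{Lem}

\begin{proof}
Let $\|\cdot\|_*$ be the norm in the dual of the space of Lipschitz functions on $X^*$ modulo constants. We use two kinds of finite groups of edges.

\emph{Small groups.} Let $\nu$ be a finitely supported signed measure of total mass zero with $\|\nu\|_*\le\eta^2$. By the Kantorovich--Rubinstein theorem, $\nu=\sum m_i(\delta_{y_i}-\delta_{z_i})$, where the sum is finite, $y_i,z_i\in{\rm supp}\,\nu$, $m_i>0$, $l_i=\|y_i-z_i\|>0$ and $\sum m_il_i\le\eta^2$. Give the edge $(y_i,z_i)$ the weight $\eta\,l_i^{-1}(m_il_i/\eta^2)^{1/p}$. This group contributes at most $\eta^p\|x\|^p$ to $\|\hat x\|_\Gamma^p$. By H\"older's inequality,
\begin{equation}\label{small}
|\langle u,\nu\rangle|\le\eta\|u\|_\Gamma .
\end{equation}

\emph{Difference groups.} Let $b$ be a finite form, $h=b|_X$, let $\gamma$ be a probability measure on the unit ball of $X^*$, and let $\sigma>0$, $\sigma\|h\|\le1$. Define
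\begin{equation}\label{dq}
\langle u,\mu\rangle=\frac1\sigma\int\big(u(y+\sigma h)-u(y)\big)\,d\gamma(y).
\end{equation}
If $\gamma$ has finite support, we call $\mu$ a $b$-\emph{quotient}. In that case give each edge $(y+\sigma h,y)$, $y\in{\rm supp}\,\gamma$, the weight $\gamma(\{y\})^{1/p}/\sigma$; if $h=0$, there are no edges. This group contributes exactly $|b(x)|^p$ to $\|\hat x\|_\Gamma^p$, and at least $|\langle u,\mu\rangle|^p$ to $\|u\|_\Gamma^p$. Also $\langle\hat x,\mu\rangle=b(x)$.

Let $e_j$ be the coordinate forms. Let $\gamma_0$ be the distribution of $\sum2^{-j}\zeta_je_j|_X$, where the $\zeta_j$ are independent and have a common density in $C_0^\infty(-1,1)$. A shift by $\sigma h$ is produced by shifting finitely many $\zeta_j$. The difference quotients of their joint density converge in $L_1$ to a directional derivative. Hence, as $\sigma\to0$, the functional (\ref{dq}) with $\gamma=\gamma_0$ converges in $\|\cdot\|_*$ to a functional $D_b$ that depends linearly on $b$.

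The support of $\gamma_0$ is compact. Moving its points by at most $\delta$ to a finite subset changes (\ref{dq}) by at most $2\delta/\sigma$ in norm. So $D_b$ is a norm limit of $b$-quotients.

Take the forms $b_k=\sum_jb_{kj}e_j$ of Lemma \ref{forms}, with no $t_i$. Choose $e_j$-quotients $\mu_{j,m}$, $b_k$-quotients $\mu_k$ and integers $m(k)\ge k$ such that
$$
\|\mu_{j,m}-D_{e_j}\|_*\le4^{-j-m},\qquad\|\mu_k-D_{b_k}\|_*\le4^{-k},\qquad2^{-m(k)}\sum_j|b_{kj}|\le2^{-k}.
$$
The edges of our graph are the difference groups of all $\mu_k$ and the small groups of the measures
$$
\mu_{j,m+1}-\mu_{j,m}\quad(\eta=2^{1-j-m}),\qquad\mu_k-\sum_jb_{kj}\mu_{j,m(k)}\quad(\eta=2^{1-k}).
$$
Let $V$ consist of all points used. Then $\|\hat x\|_\Gamma^p\lesssim\sum|b_k(x)|^p+\|x\|^p\lesssim\|x\|^p$.

If $\|u\|_\Gamma<\infty$, then by (\ref{small}) the limits $x_j=\lim_m\langle u,\mu_{j,m}\rangle$ exist, and $|x_j-\langle u,\mu_{j,m}\rangle|\lesssim2^{-m}\|u\|_\Gamma$. Using (\ref{small}) again, we get $|b_k(x)-\langle u,\mu_k\rangle|\lesssim2^{-k}\|u\|_\Gamma$. Therefore $\sum|b_k(x)|^p\lesssim\|u\|^p_\Gamma$. By Lemma \ref{forms}, $Pu:=x$ lies in $X$ and $\|Pu\|\lesssim\|u\|_\Gamma$. Finally, $\langle\hat x,\mu_{j,m}\rangle=x_j$, so $P\hat x=x$.
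\end{proof}

\section{The construction of the domains and the estimates of widths}

\begin{proof}[\bf Proof of Theorem \ref{main}]
{\bf Step 1. Every domain has a model.} Take a grid in $\Omega$ and fix a cell $\Delta_0$. Let $X$ be the space of families $(P_\Delta)$, $P_\Delta\in\Po$, with finite norm
$$
\Big(\max_{\Delta_0}|P_{\Delta_0}|^p+\sum_{\Delta,\Delta'\text{ adjacent}}s_\Delta^{d-rp}\max_\Delta|P_\Delta-P_{\Delta'}|^p\Big)^{1/p}.
$$
Since $\Omega$ is connected, each $P_\Delta$ depends continuously on the family. So $X$ is complete. It embeds in an $l_p$-sum of spaces of dimension $\dim\Po$, hence in $l_p$. Let $T$ list the coefficients of all $P_\Delta$, after rescaling $\Delta$ to the unit cube, with the weights $|\Delta|$.

Let $\Pi f=(P_\Delta f)$, where the projection is taken over a ball in $\frac12\Delta$, and let $E$ be the gluing. By Theorem \ref{std} and (\ref{glue}), $\Pi:\W(\Omega)\to X$ and $E:X\to\W(\Omega)$ are bounded, and $\Pi Ex=x$. If we identify families with their coefficients, $\Pi$ and $E$ are also bounded between $L_q(\Omega)$ and $l_q(v)$.

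The operator $f\mapsto\sum\chi_\Delta(f-P_\Delta f)$ is regular by Lemma \ref{reg}. Hence, if $T_q$ is bounded, then so is $I_q(\Omega)$, and $I_q(\Omega)\prec T_q\oplus I_q^0$.

Conversely, let $I_q(\Omega)$ be bounded. Put $f=Ex+\tilde g$, with $\tilde g$ supported in a ball inside $\Delta_0\setminus\frac12\Delta_0$. Then $\Pi f=x$ and $f-E\Pi f=\tilde g$. So $Tx$ and $g$ are recovered from $f$ by operators bounded on $L_q(\Omega)$, and $T_q\oplus I_q^0\prec I_q(\Omega)$.

In the remaining steps $d\ge3$, $r\ge2$, and a model with $X\subset l_p$ is given. The constants may depend on the model and on $q$. The construction does not depend on $q$.

{\bf Step 2. A system of short forms.} Take the forms of Lemma \ref{forms}, number the unknowns as $\xi_1,\xi_2,\dots$, and write $b_k=\sum_{n=1}^{n_k}b_{kn}\xi_n$. Introduce \emph{variables} $u_{n,m}$ for $m\ge0$ and $z_{k,n}$ for $1\le n\le n_k$. Consider the forms
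$$
u_{n,m}-u_{n,m+1},\qquad z_{k,n}-z_{k,n-1}-b_{kn}u_{n,k},\qquad z_{k,n_k},
$$
where $z_{k,0}=0$. The forms of the first two kinds are called \emph{equations}, and those of the last kind \emph{loads}. Each form contains at most three variables, and each variable occurs in at most three forms.

Each variable $\nu$ has an \emph{exact value} $\phi_\nu(\xi)$. It is $\xi_n$ for $u_{n,m}$, and $\sum_{l\le n}b_{kl}\xi_l$ for $z_{k,n}$. On the exact values the equations vanish and the loads equal $b_k(\xi)$. For $x\in X$ we write $\phi_\nu(x)=\phi_\nu(x,Tx)$; thus $\phi_\nu\in X^*$. If $\xi_n$ is the unknown $y_i$, we call $u_{n,0}$ the $i$-th \emph{output}.

{\bf Step 3. Placing the variables.} All cubes in this step are closed and have dyadic rational vertices. Give the $i$-th output a cube of volume $\asymp v_i$. Split the outputs into consecutive finite groups, the $l$-th of total volume $\lesssim2^{-ld}$. Pack the $l$-th group into $2^{l_0-l}[1,2]^d$, where $l_0$ is fixed and large. These cubes lie in $G=(0,2^{l_0+2})^d$ and accumulate only at $0$.

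Choose a point of $G$ for each variable and each form, so that the points tend to $0$, no four of them are coplanar, and the point of an output is interior to its cube. Give the other variables small disjoint cubes around their points. Whenever a variable $\nu$ occurs in a form $e$, join their points by a segment. These segments are locally finite in $G$ and meet only at common endpoints.

Cover each segment by a chain of small equal cubes in $G$, with bounded multiplicity. Consecutive cubes must have common interior points, and the first and last must contain the endpoints in their interiors. Introduce a new variable for each cube of the chain, say $\nu^1,\dots,\nu^L$, with exact value $\phi_\nu$. Add the equations $\nu^1-\nu$, $\nu^2-\nu^1,\dots,\nu^L-\nu^{L-1}$, and replace $\nu$ by $\nu^L$ in $e$.

Take the cubes so small that chains of disjoint segments are disjoint. Call each chain, and each single cube of an original variable other than an output, an \emph{auxiliary group}. Number these groups, and let $m_l$ and $\psi_l\in X^*$ be the total volume and the exact value of the $l$-th one. The volume of a chain tends to zero with the side of its cubes, so we may require
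\begin{equation}\label{aux}
m_l^{1/l}(1+\|\psi_l\|)\le2^{-l^2}.
\end{equation}

From now on we use the enlarged system. Each variable $\nu$ has a cube $K_\nu$, of side $\rho_\nu$. These cubes are locally finite in $G$ and have bounded multiplicity, so $\sum\rho_\nu^d<\infty$. For each form $e$ fix a cube $K_e$ contained in the cubes of all its variables. Number the variables and the forms, and denote their numbers by $\#\nu$ and $\#e$.

{\bf Step 4. Weights.} Let $u=(u_\nu)$ be any assignment of values to the variables. If the limits $\xi_n=\lim_mu_{n,m}$ exist, then telescoping gives
$$
|u_\nu-\phi_\nu(\xi)|\le\sum_{\text{equations }e}C_{\nu e}|e(u)| .
$$
The constants $C_{\nu e}\ge0$ do not depend on $u$. The series for $\nu=u_{n,0}$ also majorizes $\sum_m|u_{n,m}-u_{n,m+1}|$.

For each $e$ only finitely many $C_{\nu e}$ are nonzero. Indeed, the equation $u_{n,m}-u_{n,m+1}$ affects only the $u_{n,m'}$ with $m'\le m$, the $z_{k,l}$ with $k\le m$, and the chains of these variables. An equation for $z_{k,n}$ affects only the $z_{k,l}$ and their chains. An equation in a chain affects only that chain and the variables affected by the form at its end.

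Put $\delta_\nu=2^{-\#\nu}\min\{1,\rho_\nu^{r-d/p}\}$. For each equation choose a positive $W_e\ge2^{\#e}\max_\nu C_{\nu e}/\delta_\nu$, and for each load put $W_e=1$. Let
$$
[u]=\Big(\sum_eW_e^p|e(u)|^p\Big)^{1/p}.
$$
If $[u]<\infty$, the limits $\xi_n$ exist and $|u_\nu-\phi_\nu(\xi)|\le\delta_\nu[u]$. Applying this to the variables in the loads, we get $(\sum|b_k(\xi)|^p)^{1/p}\le2[u]$. By Lemma \ref{forms}, $\xi=(x,Tx)$ for some $x\in X$ that depends linearly on $u$, and
\begin{equation}\label{dec}
\|x\|\lesssim[u],\qquad|u_\nu-\phi_\nu(x)|\le\delta_\nu[u].
\end{equation}

{\bf Step 5. The local system.} Take a grid in $G$ so fine that all $K_\nu$ and $K_e$ are unions of cells. Let $\sigma_\nu\le\rho_\nu$ be the largest side of a cell in $K_\nu$. Below we impose finitely many upper bounds on each $\sigma_\nu$. They can all be met, because the family $(K_\nu)$ is locally finite.

The unknowns of the local system are $a_{\nu,\Delta}$, $\Delta\subset K_\nu$. We regard $a_\nu$ as a step function on $K_\nu$. The forms are
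$$
a_{\nu,\Delta}-a_{\nu,\Delta'}\quad(\Delta,\Delta'\subset K_\nu\text{ adjacent}),\qquad
W_e|K_e|^{-1/p}s_\Delta^r\,e(a_{\cdot,\Delta})\quad(\Delta\subset K_e).
$$
For small $\sigma_\nu$ their coefficients do not exceed $1$ in absolute value, so this is a local system. We have
$$
\|a\|_A^p=\sum_\nu H_\nu^p+\sum_eH_e^p,\qquad H_e=W_e|K_e|^{-1/p}\|e(a)\|_{L_p(K_e)},
$$
where $H_\nu^p$ is the contribution of the forms of the first kind in $K_\nu$.

Let $F_\nu$ be the gluing of the constants $a_{\nu,\Delta}$ on $K_\nu$, and let $u_\nu$ be its mean value. By (\ref{glue}),
\begin{equation}\label{sm}
\sum_{\Delta\subset K_\nu}s_\Delta^{d-rp}\max_\Delta|F_\nu-a_{\nu,\Delta}|^p\lesssim H_\nu^p,\qquad
\|\nabla^kF_\nu\|_{L_p(K_\nu)}\lesssim\sigma_\nu^{r-k}H_\nu
\end{equation}
for $1\le k\le r$. The Poincar\'e inequality on the cube $K_\nu$ now gives
\begin{equation}\label{poi}
\|F_\nu-u_\nu\|_{K_\nu}\lesssim H_\nu,\qquad\|a_\nu-u_\nu\|_{L_p(K_\nu)}\lesssim\rho_\nu\sigma_\nu^{r-1}H_\nu .
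\end{equation}
The constants in (\ref{sm}) and (\ref{poi}) do not depend on $\nu$ or on the grid.

Since $r\ge2$, the factor $\sigma_\nu^{r-1}$ can be made as small as we please. We choose the $\sigma_\nu$ so that, for all $a$ and $e$,
$$
W_e|e(u)|\le H_e+W_e|K_e|^{-1/p}\|e(a-u)\|_{L_p(K_e)}\le H_e+2^{-\#e}\|a\|_A .
$$
Then $[u]\le2\|a\|_A$. Finally, apply Lemma \ref{mech} to this local system, with numbers $\varepsilon_{\nu,\Delta}$ such that $\sum\varepsilon_{\nu,\Delta}\|\phi_\nu\|<\infty$. We claim that the resulting domain $\Omega$ has the given model. From now on $\Pi$, $\Pi'$, $E$, $E_0$, $B$ are those of that lemma.

{\bf Step 6. The relation $I_q(\Omega)\prec T_q\oplus I^0_q$.} Let $T_q$ be bounded. For $f\in\W(\Omega)$ put $a=\Pi f$, define $u$ as in Step 5, and define $x$ as in Step 4. These objects depend linearly on $f$, and $\|a\|_A+[u]+\|x\|\lesssim\|f\|_{\W(\Omega)}$. Let $F_{\nu,\Delta}$ be the mean of $F_\nu$ over $\Delta$. Write
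$$
a_{\nu,\Delta}=(a_{\nu,\Delta}-F_{\nu,\Delta})+(F_{\nu,\Delta}-u_\nu)+(u_\nu-\phi_\nu(x))+\phi_\nu(x).
$$
The first three terms define regular operators from $\W(\Omega)$ to $Y_q$. For the first, use (\ref{sm}) and assertion 2 of Lemma \ref{reg}. For the second, use (\ref{poi}) and assertion 1 for the blocks ${\rm int}\,K_\nu$, followed by averaging over cells. For the third, use (\ref{dec}) and assertion 2 with the sizes $\rho_\nu$.

Split the fourth term into its parts on the auxiliary groups and on the outputs. The $Y_q$-norm of the first part is $(\sum m_l|\psi_l(x)|^q)^{1/q}$. By (\ref{aux}), $m_l^{1/q}\|\psi_l\|\le2^{-l^2}$ for $l\ge q$. So this part is regular by assertion 2 of Lemma \ref{reg}, applied with the sizes $2^{-l}$ to the sequence $2^{ld/q}m_l^{1/q}\psi_l(x)$. The second part is the image of $T_qx$ under a bounded map $l_q(v)\to Y_q$, since the output cubes have volumes $\asymp v_i$.

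Thus $f=E_0\Pi f+(f-E_0\Pi f)$ lies in $L_q(\Omega)$, and $I_q(\Omega)$ is the sum of a regular operator and an operator that factors through $T_q$. This is the required relation.

{\bf Step 7. The relation $T_q\oplus I^0_q\prec I_q(\Omega)$.} Let $I_q(\Omega)$ be bounded. For $x\in X$ put $a_{\nu,\Delta}=\phi_\nu(x)$. Only the loads contribute to $\|a\|_A$, so
$$
\|a\|_A^p=\sum_k|b_k(x,Tx)|^p\lesssim\|x\|^p .
$$
By Lemma \ref{mech}, the map $(x,g)\mapsto f=Ea+\tilde g$, with $\tilde g$ supported in $B$, is bounded from $X\oplus\W((0,1)^d)$ to $\W(\Omega)$. We have $f|_B=\tilde g$ and $\Pi'f=a$. Averaging over the output cubes is a bounded map $Y_q\to l_q(v)$ that takes $a$ to $Tx$. Hence $T_q$ is bounded and $T_q\oplus I_q^0\prec I_q(\Omega)$.
\end{proof}

The class $W^r_p(\Omega)$ contains the unit ball of $\W(\Omega)$, and subtracting the projection onto $\Po$ over a ball maps the class into a multiple of that unit ball. Hence, with $m=\dim\Po$,
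\begin{equation}\label{wid}
d_n(I_q(\Omega))\le d_n(W^r_p(\Omega),L_q(\Omega)),\qquad d_{n+m}(W^r_p(\Omega),L_q(\Omega))\lesssim d_n(I_q(\Omega)).
\end{equation}
The same inequalities relate $\mathcal A_n(I_q(\Omega))$ to the linear widths. Here we use that $\W(\Omega)$ is reflexive and $I_q(\Omega)$ is injective, so that the functionals continuous in $L_q(\Omega)$ are dense in $\W(\Omega)^*$.

\begin{proof}[\bf Proof of Corollary \ref{slow}]
Choose $1\le n_0<n_1<\dots$ so that $\varepsilon_n\le4^{-k}$ for $n\ge n_{k-1}$. Let $X$ be the $l_p$-sum of the spaces $l_2^{n_k}$, $k\in\N$. By Khintchine's inequality it is isomorphic to a closed subspace of $l_p$. For $x=(x_k)$ and $\zeta\in\{-1,1\}^{n_k}$ put
$$
t_{k,\zeta}(x)=\langle x_k,\zeta\rangle,\qquad v_{k,\zeta}=2^{-k-n_k}.
$$
Khintchine's inequality gives $\|Tx\|^q_{l_q(v)}\asymp\sum_k2^{-k}\|x_k\|_2^q$ for each $q<\infty$. So every $T_q$ is compact. Moreover, the image of the unit ball contains an $n_k$-dimensional ball of radius $\gtrsim2^{-k/q}$. By the theorem on the width of a ball \cite[Ch.~II]{pinkus}, $d_n(T_q)\gtrsim2^{-k}$ for $n<n_k$.

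Let $\Omega$ have this model. The assertions about boundedness and compactness follow from those for $T_q$ and $I_q^0$. By (\ref{wid}), for $n_{k-1}\le n<n_k$ the width is $\gtrsim2^{-k}\ge2^k\varepsilon_n$.
\end{proof}

For Corollary \ref{lin} we need two finite-dimensional results. The first is due to Kashin and Gluskin \cite{kashin,gluskin}; for the second see \cite[Ch.~VI]{pinkus}.

\begin{trma}\label{fin}
Let $2<p<\infty$. Then $d_n({\rm id}:l_2^N\to l_p^N)\lesssim\min\{1,N^{1/p}(n+1)^{-1/2}\}$, and this order is attained for $n\le N/2$. Also $\mathcal A_n({\rm id}:l_2^N\to l_\infty^N)=(1-n/N)^{1/2}$ for $n\le N$.
\end{trma}

\begin{proof}[\bf Proof of Corollary \ref{lin}]
Let $X$ be the $l_p$-sum of the spaces $l_2^{2^k}$. Take any summable positive weights, and normalize the coordinate functionals so that $T_p$ is isometric to the direct sum of the maps $2^{-k\alpha}{\rm id}:l_2^{2^k}\to l_p^{2^k}$.

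Truncation gives $\mathcal A_n(T_p)\lesssim n^{-\alpha}$. The summand with $2n\le2^k<4n$ gives the reverse estimate, by Theorem \ref{fin}. A summand with $2^k\asymp n^{p/2}$ gives $d_n(T_p)\gtrsim n^{-p\alpha/2}$.

For the upper bound put $\eta=2(\frac1p-\alpha)>0$. When $2^k\le n^{p/2}$, approximate the $k$-th summand by a subspace of dimension at most $\lfloor n(2^kn^{-p/2})^\eta\rfloor$, and discard the other summands. The total dimension is $O(n)$. By Theorem \ref{fin}, the error in every summand is $O(n^{-p\alpha/2})$. The same bound holds for the whole operator, since both direct sums are $l_p$-sums.

The corresponding numbers of $I_p^0$ are of order $n^{-r/d}$, by Theorem \ref{john} for the cube, and $r/d>p\alpha/2>\alpha$. It remains to apply Theorem \ref{main} and (\ref{wid}).
\end{proof}

The last assertion of Theorem \ref{ap} follows from the first one and the next result, because the approximation property passes to complemented subspaces. The case $p>2$ is due to Davie and Figiel, who built on Enflo's example, and the case $p<2$ to Szankowski; see \cite{davie,szan}.

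\begin{trma}
For $1<p<\infty$, $p\ne2$, the space $l_p$ has a closed subspace without the approximation property.
\end{trma}

\begin{proof}[\bf Proof of Theorem \ref{ap}]
We may assume that $X\ne\{0\}$. Take the graph of Lemma \ref{graph} and fix $y_*\in V$. Join $y_*$ to all the other vertices by edges with summable positive weights. Since $V$ is bounded, the conclusions of the lemma remain true. Let $V_0=\{y_*\}$, and let $V_k$ be the set of endpoints of the first $k$ edges. Order the edges so that the $k$-th has an endpoint in $V_{k-1}$.

{\bf Step 1. A passage.} Let $A=(0,1)^d$ and $A'=(0,1)^{d-1}\times(2,3)$. Let $\omega$ be an open cube concentric with $(0,1)^{d-1}$, of measure $\theta<1$. Put $D=A\cup A'\cup(\omega\times[1,2])$. Denoting mean values by subscripts, we claim that
\begin{equation}\label{dumb}
|f_A-f_{A'}|\lesssim\theta^{-1/p}\|\nabla^rf\|_{L_p(D)}+\|\nabla f\|_{L_p(D)},
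\end{equation}
with a constant depending only on $d,r,p$. Apply the one-dimensional inequality
$$
\|g\|_{L_p(0,3)}\lesssim\|g\|_{L_p(0,1)}+\|g^{(r)}\|_{L_p(0,3)}
$$
to $f-P_Af$ on the vertical lines over $\omega$. With Theorem \ref{std} this gives
$$
\|P_Af-P_{A'}f\|_{L_p(\omega\times(2,3))}\lesssim\|\nabla^rf\|_{L_p(D)}.
$$
By the Poincar\'e inequality and the equivalence of norms on $\Po$, we have $\sup_D|P_Af-f_A|\lesssim\|\nabla f\|_{L_p(A)}$, and likewise for $A'$. This proves (\ref{dumb}).

{\bf Step 2. Patterns.} Let $M=4^d$. Divide $Q=[0,1]^d$ into $M^d$ equal cubes. The concentric closed cubes of side $1/(4M)$ are the \emph{children} of $Q$. Iterating, we get in generation $n$ a family of $N_n=M^{dn}$ cubes of side $s_n=(4M)^{-n}$. Note that
\begin{equation}\label{gain}
s_n^{1-d/p}N_n^{-1/p}=(4M)^{-n}4^{dn/p}\le4^{-n}.
\end{equation}
For each $y\in V$ fix an open cube $Q_y$ of side less than $1/(4M)$, centred on the top face of $Q$. Choose these cubes with disjoint closures and away from the lateral faces. The copy of $Q_y$ on a cube of any generation is called its $y$-\emph{port}.

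For each $k\ge0$ we construct a \emph{pattern}, consisting of disjoint connected open sets $U_{k,y}$, $y\in V_k$, each a finite union of cubes. The set $U_{k,y}$ contains the $y$-ports of $Q$ and of all its children. The rest of it lies in the interior of $Q$, outside the children, and away from the ports of the other vertices of $V_{k+1}$.

For $k\ge1$ we also place in $Q$, away from the children and these ports, a copy of $(0,1)^{d-1}\times(0,3)$ scaled by some $\sigma_k<1$. We require its two end cubes to lie in $U_{k,y_k}$ and $U_{k,z_k}$, and its middle cube to meet none of the sets. Such a pattern is obtained by thickening disjoint polygonal trees, which exist because $d\ge3$.

By the Poincar\'e inequality there is $C_k$ such that the mean values of $f$ over any two ports or end cubes in $U_{k,y}$ differ by at most $C_k\|\nabla f\|_{L_p(U_{k,y})}$. We may assume that $C_k\ge\sigma_k^{1-d/p}$ for $k\ge1$.

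{\bf Step 3. The domain.} Choose $0=n_0<n_1<\dots$ so that, for $k\ge1$,
\begin{equation}\label{nk}
C_k4^{-n_k}\max_{j\le k}(1+w_j)\le2^{-k},\qquad
\theta_k^{1/p}:=w_k(\sigma_ks_{n_k})^{r-d/p}N_{n_k}^{-1/p}<1 .
\end{equation}
This is possible by (\ref{gain}). For $n_k\le n<n_{k+1}$, put a scaled copy of the $k$-th pattern in every cube of generation $n$. For $n=n_k$, $k\ge1$, also join its two end cubes by a passage as in Step 1, with $\theta=\theta_k$. Let $D_k$ be the union of these passages and their end cubes. The sets $D_k$ are pairwise disjoint.

Let $\Omega$ be the union of all the patterns and passages. It is bounded and open. It is connected, because a piece belonging to an old vertex shares a port with a piece of the previous generation, and a piece belonging to a new vertex is joined by a passage to a piece of an old one.

For $x\in X$ let $Jx$ equal $y(x)$ on all pieces belonging to $y$. Along the passages interpolate with a fixed smooth profile, constant near the ends. Then $Jx$ is smooth and $\|Jx\|_\infty\lesssim\|x\|$. For $1\le j\le r$, the definition of $\theta_k$ gives
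$$
\|\nabla^jJx\|_{L_p(D_k)}\lesssim(N_{n_k}\theta_k)^{1/p}(\sigma_ks_{n_k})^{d/p-j}|\hat x(y_k)-\hat x(z_k)|\le w_k|\hat x(y_k)-\hat x(z_k)| .
$$
So $J:X\to W^{r,p}(\Omega)$ is bounded.

{\bf Step 4. The left inverse.} Let $f\in W^{r,p}(\Omega)$. For $y\in V_k$ and $n\ge n_k$, let $u_n(y)$ be the mean of $f$ over the union of the $y$-ports of generation $n$. If $n_k\le n<n_{k+1}$, then scaling, H\"older's inequality over the $N_n$ cubes, and (\ref{gain}) give
$$
|u_{n+1}(y)-u_n(y)|\le C_k4^{-n}\|\nabla f\|_{L_p(\Omega)} .
$$
By (\ref{nk}), the limit $u(y)=\lim_nu_n(y)$ exists, and
$$
w_k|u(y)-u_{n_k}(y)|\lesssim2^{-k}\|\nabla f\|_{L_p(\Omega)},\qquad y\in V_k .
$$
In generation $n_k$ compare the ports of $y_k$ and $z_k$ with the end cubes, apply the scaled inequality (\ref{dumb}), and average over the cubes of this generation. Using (\ref{gain}) and (\ref{nk}) once more, we obtain
$$
w_k|u(y_k)-u(z_k)|\lesssim\|\nabla^rf\|_{L_p(D_k)}+2^{-k}\|\nabla f\|_{L_p(\Omega)},
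$$
with a constant independent of $k$. Hence $\|u\|_\Gamma\lesssim\|f\|_{W^{r,p}(\Omega)}$, and $Rf=Pu$ defines a bounded operator from $W^{r,p}(\Omega)$ to $X$.

If $f=Jx$, then $u=\hat x$, so $RJx=x$. Thus $J$ is an isomorphic embedding, and $JR$ is a bounded projection onto $J(X)$.
\end{proof}

\end{document}
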